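\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Homoclinic chaos in the spatial equilateral restricted\\ four body problem for all masses and all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spatial equilateral circular restricted four body problem has out of plane hyperbolic periodic orbits with infinitely many transverse homoclinic orbits, for every choice of three positive masses and in every level set of the Jacobi integral. Murray and Mireles James established such connections, with computer assistance, for two choices of masses and energy. Our orbits follow long, nearly polar Kepler ellipses, and the proof is analytic. Each passage near the primaries is described by a two point boundary value problem, whose generating function has an exponentially small dependence on the phase of the primaries. We determine the order of its first harmonic from a $\bar\partial$ equation and a winding number. The harmonic varies strongly with the argument of the pericenter, and this lets us arrange the passages in a hyperbolic chain. The argument also yields spatial oscillatory motions, and applies to every circular restricted problem with two or three primaries.
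\end{abstract}

\section{Introduction}

This paper shows that out of plane chaos occurs in the equilateral circular restricted four body problem (CRFBP) for all values of its parameters. In this problem three bodies with positive masses $m_1,m_2,m_3$, the primaries, form a uniformly rotating Lagrange triangle and attract a fourth body of zero mass. In rotating coordinates the motion of the fourth body is an autonomous Hamiltonian system with three degrees of freedom. Its parameters are the masses and the value of the Jacobi integral.

Much is known about chaos in the invariant plane of the primaries. Kepley and Mireles James \cite{KM} gave a computer assisted proof based on a saddle-focus equilibrium. Other results use nearly parabolic orbits, following Moser \cite{Moser}. For two primaries, Guardia, Mart\'in and Seara \cite{GMS} treat all masses at large Jacobi constant. Alvarez-Ram\'irez, Garc\'ia, Palaci\'an and Yanguas \cite{AGPY} apply Melnikov's method to planar problems with more primaries, among them the CRFBP, and Garrido, Mart\'in and Paradela \cite{GMP} find homoclinic tangencies there. All these planar problems reduce to maps of a surface.

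In space the return map is four dimensional, and a second expanding direction is needed. Bolotin and MacKay \cite{BM} constructed nonplanar hyperbolic sets for two primaries, one of small mass. For the spatial CRFBP the best result we know is that of Murray and Mireles James \cite{MM}. They validate six transverse homoclinic orbits to a vertical Lyapunov orbit in each of two cases: equal masses with Jacobi constant near $2.84$, and masses $(0.4,0.33,0.27)$ with Jacobi constant near $3.26$. These orbits persist for an unquantified set of nearby parameters.

We remove the restrictions on both the masses and the energy. By Theorem \ref{thm:main}, \emph{for all positive masses, every Jacobi level of the spatial CRFBP contains infinitely many out of plane hyperbolic periodic orbits, each with infinitely many transverse homoclinic orbits.} Our periodic orbits are comet-like and stay far from the primaries. They are not the Lyapunov orbits of \cite{MM}, and we give no numerical enclosures for them.

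The reason every energy can be reached is that, on a parabolic orbit, the Jacobi constant fixes only the vertical component of the angular momentum. Its length remains free as a large parameter if the orbit is nearly polar. Parabolic passages occur at two phases of the primaries, and so define two scattering maps. We find a composition of these maps with a saddle point, and shadow the resulting chain by long ellipses.

Two scattering maps were used to create hyperbolicity by Guardia, Mart\'in, Paradela and Seara \cite{GMPS} in the planar three body problem. The work closest in method to ours is that of Hu and Wu \cite{HW}, who construct horseshoes in the planar elliptic restricted three body problem for all masses and all eccentricities $0<e<1$. They also announce a spatial version for two primaries and $0<e<1$. The general plan of Sections \ref{sec:harmonic}--\ref{sec:results} appears in \cite{HW}: a first harmonic governed by complex collisions, an averaged chain solved with a constant momentum increment, a choice of branches producing a saddle, and gluing with waiting integers. Here we need three primaries, inclined orbits and a prescribed Jacobi constant, and we use no result of \cite{HW}. Two steps are also done differently. A winding number argument replaces the asymptotic formula for the splitting, and the zeros of the first harmonic are avoided by counting them rather than locating them.

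The paper is arranged as follows. After fixing the equations, we collect background material in Section \ref{sec:background}. Section \ref{sec:bvp} sets up the boundary value problem for one passage, and Section \ref{sec:harmonic} bounds the first harmonic of its generating function. Section \ref{sec:chain} builds the hyperbolic chain. The main theorems are stated and proved in Section \ref{sec:results}. An appendix proves two standard lemmas.

\subsection{Equations of motion}

We work in an inertial frame and allow $n\ge2$ primaries, at the positions
\[
p_j(t)=R_j\big(\cos(t+\varphi_j),\sin(t+\varphi_j),0\big),\qquad m_j>0,\quad \sum m_j=1,\quad \sum m_jp_j=0 .
\]
Put $R=\max R_j>0$. The equation of motion and the Jacobi integral are
\[
\ddot q=\nabla U,\qquad U=\sum_j\frac{m_j}{|q-p_j(t)|},\qquad H=2U-|\dot q|^2+2(q\times\dot q)_3 .
\]
The CRFBP is the case of an equilateral triangle of side one, and $H$ is then the integral used in \cite{MM}. The words periodic, hyperbolic and transverse always refer to the flow in the rotating frame, restricted to a five dimensional level $\{H=H_0\}$.

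\begin{definition}[Admissible primaries]
The primaries are \emph{admissible} if, for some integer $\kappa\ge1$, the mass distribution is invariant under rotation by $2\pi/\kappa$ and
\[
\mu:=\sum_{j:\,R_j=R}m_je^{i\kappa\varphi_j}\ne0 .
\]
\end{definition}

Every Lagrange triangle is admissible, as we check in Section \ref{sec:results}. From now on we fix admissible primaries and an arbitrary $H_0\in\R$.

\subsection{Rescaling}

Let $\Gamma$ be a large parameter, which will be the length of the angular momentum, and set
\[
\eps=\Gamma^{-2},\qquad \nu=\Gamma^3,\qquad \Theta_0=\frac{H_0}{2\Gamma},\qquad \varrho=e^{-\kappa\nu/3}.
\]
Measure lengths in units of $\Gamma^2$ and times in units of $\Gamma^3$. Then
\begin{equation}\label{eq:scaled}
\ddot q=\nabla\Big(\frac1r-V\Big),\qquad V=\frac1r-\sum_j\frac{m_j}{r_j},\qquad r=|q|,\quad r_j=|q-\eps p_j(\nu t)| .
\end{equation}
For complex $q$ the dot product is bilinear, and $r,r_j$ are continued analytically.

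The letters $c,C$ denote positive constants independent of $\Gamma$, which may change from line to line. The symbols $\lesssim$, $\asymp$ and $O$ refer to such constants. Until Section \ref{sec:results}, $o(1)$ refers to $\Gamma\to\infty$. We write $\jt=1+|t|$.

\section{Background}\label{sec:background}

\subsection{Kepler elements near a parabola}

Let $E=\frac12\dot q\cdot\dot q-1/r$. Let $G$ be the length of $q\times\dot q$ and $\Theta=G\cos\iota$ its vertical component. Let $\ell,\omega,\Omega$ be the time since pericenter, the argument of the pericenter and the longitude of the node of the osculating conic. Put
\begin{gather*}
\mathbf n=(\cos\Omega,\sin\Omega,0),\qquad \mathbf m=(-\cos\iota\sin\Omega,\cos\iota\cos\Omega,\sin\iota),\\
P=\mathbf n\cos\omega+\mathbf m\sin\omega,\qquad Q=-\mathbf n\sin\omega+\mathbf m\cos\omega .
\end{gather*}
In terms of the universal anomaly $\chi$, for which $d\ell=r\,d\chi$, one has
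\begin{equation}\label{eq:kepler}
q=(r_p-\chi^2c_2)P+G\chi c_1Q,\qquad \ell=r_p\chi c_1+\chi^3c_3,
\end{equation}
where $r_p=G^2/(1+\sqrt{1+2EG^2})$ and $c_k=\sum_{l\ge0}(2E\chi^2)^l/(k+2l)!$. For $E=0$ and $G=1$ this is the parabola
\begin{equation}\label{eq:parabola}
q_0(\ell)=\tfrac12(1-\chi^2)P+\chi Q,\qquad r=\tfrac12(1+\chi^2),\qquad \ell=\tfrac12\chi+\tfrac16\chi^3,
\end{equation}
whose only singularities are at $\ell=\pm i/3$.

The elements $(\ell,\omega,\Omega;E,G,\Theta)$ are canonical. Set $s=\ell-t$, $x=(s,\omega,\Omega)$, $X=(E,G,\Theta)$ and $z=(x,X)$. Then \eqref{eq:scaled} becomes $\dot x=\partial_XV$, $\dot X=-\partial_xV$, and
\begin{equation}\label{eq:jacobi}
H=2\Gamma\Theta-2\eps(E+V).
\end{equation}
The function $V(t,z)$ is invariant under
\begin{equation}\label{eq:sym}
(t,s)\mapsto\Big(t+\frac{2\pi}{\kappa\nu},s-\frac{2\pi}{\kappa\nu}\Big)
\quad\text{and}\quad
(t,s,\omega)\mapsto\Big(t+\frac\pi\nu,s-\frac\pi\nu,\omega+\pi\Big).
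\end{equation}
The second map changes the signs of $q$ and of all $p_j$. Let $\cT(E)=2\pi(-2E)^{-3/2}$ be the Kepler period, with $\cT(0)=\infty$.

\begin{lemma}[Size of the perturbation]\label{lem:V}
There is $c>0$ with the following property. Let $\bar E\in[-c,0]$, let $t$ be real with $|t|\le\cT(\bar E)/2$, and let
\[
|\re s|,\ |\im\omega|,\ |\im\Omega|,\ |G-1|,\ |\Theta|\le c,\qquad |E-\bar E|\le c\jt^{-2/3}.
\]
Assume that $|\im s|\le0.32$, or that $|\im s|\le\frac12$ and $|t|\ge\frac12$. Then $V$ is holomorphic in $z$, and
\[
|V|+|\partial_{(\omega,\Omega,G,\Theta)}V|\lesssim\eps^2\jt^{-2},\qquad
|\partial_sV|\lesssim\eps^2\jt^{-3},\qquad
|\partial_EV|\lesssim\eps^2\jt^{-4/3}.
\]
The same holds at complex times within $1/\nu$ of $t$.
\end{lemma}

\begin{proof}
We claim that $q$ is holomorphic, with components $O(\jt^{2/3})$ and with $|r|\gtrsim\jt^{2/3}$. For large $|t|$, use the Kepler scaling to replace $(\ell,E,G)$ in \eqref{eq:kepler} by $(\ell/|t|,E|t|^{2/3},G|t|^{-1/3})$. This point is close to the compact set $\{\pm1\}\times[-\pi^{2/3}/2,0]\times\{0\}$, on which $\partial_\chi\ell=r>0$. The implicit function theorem gives the claim, even for $|s|\le c|t|$. For bounded $t$ it follows from \eqref{eq:parabola} by compactness, after decreasing $c$.

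Now expand $V$ in $\eps$. The linear term vanishes because $\sum m_jp_j=0$, so $|V|\lesssim\eps^2\jt^{-2}$. Cauchy estimates on a slightly larger domain give the remaining bounds. The last assertion holds because $p_j(\nu t)$ stays bounded.
\end{proof}

\subsection{Tools from complex analysis}

The first lemma is the contraction principle combined with a Cauchy estimate.

\begin{lemma}[Holomorphic fixed points]\label{lem:fix}
Let $\Phi$ be a holomorphic map from a ball of radius $\rho$ in a complex Banach space into the concentric ball of radius $\rho'\le\rho/4$. Then $\|D\Phi\|\le2\rho'/\rho$ on the ball of radius $\rho/2$. The map has a unique fixed point, which depends holomorphically on any holomorphic parameters.
\end{lemma}

The next two are versions of the similarity principle \cite{Vekua} and of Cartan's minimum modulus estimate \cite{Levin}. They are proved in Appendix \ref{app}.

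\begin{lemma}[Similarity principle]\label{lem:sim}
Let $f$ be $C^1$ and $p$-periodic on $0\le\im s\le h_*$. Suppose that $\bar\partial f=\mathfrak bf$, where $\mathfrak b$ is continuous and $p$-periodic and $|\mathfrak b(s)|\le b(\im s)$. Then $f=e^\psi F$, where $\psi$ and $F$ are continuous and $p$-periodic, $F$ is holomorphic in the interior, and
\[
|\psi|\le C\Big(\int_0^{h_*}b(h)\,dh+p\sup b\Big)
\]
with an absolute constant $C$.
\end{lemma}

\begin{lemma}[Minimum modulus]\label{lem:cartan}
Let $f$ be holomorphic and $2\pi$-periodic on $|\im\phi|<c$, with $|f|\le1$ and $|f(0)|\ge e^{-\Lambda}$ for some $\Lambda\ge1$. There is a set $\mathcal B\subset\R/2\pi\Z$ of at most $C\Lambda$ points such that $|f(\phi)|\ge d^{C\Lambda}$ whenever $\phi$ is real, $0<d\le\frac12$ and $\operatorname{dist}(\phi,\mathcal B)\ge d$. Here $C$ depends only on $c$.
\end{lemma}

\section{Functional analytic set up for one passage}\label{sec:bvp}

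We fix the time of a passage by a phase condition, and balance that condition by an unfolding parameter $\lambda$. This is a Lyapunov--Schmidt reduction of the kind used in \cite{BB}. Let $g(u)=\frac2\pi(1+u^2)^{-2}$, so that $\int g=1$, and consider the Hamiltonian
\[
K=V+\lambda\,g(t+\sigma)(s-\sigma),\qquad |\re\sigma|\le c,\quad|\im\sigma|\le0.31 .
\]
The new term adds $-\lambda g(t+\sigma)$ to $\dot E$ and changes no other equation.

\subsection{Half orbits}

Choose $\bar E_\pm\in[-c,0]$ and put $t_\pm=\pm\cT(\bar E_\pm)/2$. Let $z^\pm$ satisfy the displayed inequalities of Lemma \ref{lem:V} at $t=t_\pm$, with a smaller $c$. When $t_\pm=\pm\infty$ this means that $E^\pm=0$, and we call the half orbit \emph{parabolic}.

\begin{lemma}[Half orbits]\label{lem:half}
Let $|\lambda|\le c$ and $|\im s^\pm|\le0.31$. The system with Hamiltonian $K$ has a locally unique incoming solution on $[t_-,1]$ with $z(t_-)=z^-$, and a locally unique outgoing solution on $[-1,t_+]$ with $z(t_+)=z^+$. They are holomorphic in $(z^\pm,\lambda,\sigma)$ and satisfy
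\begin{equation}\label{eq:half}
E(t)=E^\pm-\lambda\int_{t_\pm}^tg(t'+\sigma)\,dt'+O(\eps^2\jt^{-2}).
\end{equation}
Their other components differ from those of $z^\pm$ by $O(\eps^2)$. For $|\im s^\pm|\le0.4$ the same holds on $[t_-,-\frac12]$ and $[\frac12,t_+]$. As $t_\pm\to\pm\infty$ with $\Gamma$ fixed, the solutions converge to the parabolic ones, locally uniformly in $t$ and in the parameters.
\end{lemma}

\begin{proof}
Use the norm $\sup_t(|z-z^\pm|+\jt^{2/3}|E-E^\pm|)$. By Lemma \ref{lem:V}, the integral form of the equations maps a ball of fixed radius into a ball of radius $C(|\lambda|+\eps^2)$. Lemma \ref{lem:fix} gives the solution, and integration gives the bounds. The vector field has an integrable majorant independent of $t_\pm$. Convergence therefore follows from the Arzel\`a--Ascoli theorem and uniqueness.
\end{proof}

At a fixed finite time $t$, the outgoing parabolic half orbits thus fill a holomorphic hypersurface
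\begin{equation}\label{eq:Ws}
E=\lambda\int_t^\infty g(t'+\sigma)\,dt'+O(\eps^2).
\end{equation}
It is a graph over the other five elements, on a domain whose size is independent of $\Gamma$.

\subsection{The two point boundary value problem}

A \emph{passage} with data $(\sigma,\omega,G,\Theta)$ and end energies $E^\pm$ is a value of $\lambda$ and a pair of half orbits which agree at $t=0$, such that
\begin{equation}\label{eq:bvp}
\omega^-=\omega,\quad\Omega^-=0,\quad G^+=G,\quad\Theta^+=\Theta,\quad
\int_{t_-}^{t_+}g(t+\sigma)\big(s(t)-\sigma\big)dt=0 .
\end{equation}
The matching and the integral condition are seven equations for $(s^-,G^-,\Theta^-,s^+,\omega^+,\Omega^+,\lambda)$. Up to holomorphic terms of size $O(\eps^2)$, they say that
\[
s^\pm=\sigma,\quad G^-=G,\quad\Theta^-=\Theta,\quad\omega^+=\omega,\quad\Omega^+=0,\quad
\lambda\int_{t_-}^{t_+}g(t+\sigma)\,dt=E^--E^+ .
\]
For large $|t_\pm|$ and $|\im\sigma|\le0.3$, Lemma \ref{lem:fix} gives a locally unique passage. It is holomorphic in the data and real for real data. If $\lambda=0$ it solves \eqref{eq:scaled}.

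Until Section \ref{sec:results} all passages are parabolic at both ends, so that $\lambda=O(\eps^2)$. Define
\[
\cL(\sigma,\omega,G,\Theta)=\int_{\R}\big(K-(X-X^+)\cdot\dot x\big)\,dt .
\]
When $\Theta$ is omitted it equals $\Theta_0$. We write $w=(\omega,G)$.

\begin{lemma}[Generating function]\label{lem:gen}
We have
\begin{equation}\label{eq:gen}
\omega^+=\omega+\partial_G\cL,\qquad G^-=G+\partial_\omega\cL,\qquad\partial_\sigma\cL=-\lambda\big(1+O(\eps^2)\big).
\end{equation}
With $Z=e^{-i\kappa\nu\sigma}$, and uniformly in $\Theta$,
\begin{equation}\label{eq:fourier}
\cL=\sum_{k\in\Z}A_kZ^k,\qquad|A_k|\le\varrho^{0.9|k|}.
\end{equation}
For $\Theta=\Theta_0$ one has $A_{-k}(w)=\overline{A_k(\bar w)}$, the functions $A_0$ and $A_1A_{-1}$ are $\pi$-periodic in $\omega$, and
\begin{equation}\label{eq:A0}
A_0=\eps^2\mathcal A(G)+O(\eps^4),\qquad
\mathcal A(G)=\frac{\pi I}4\Big(\frac1{G^3}-\frac{3\Theta_0^2}{G^5}\Big),\qquad I=\sum m_jR_j^2 .
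\end{equation}
These statements hold for $|\im\omega|,|G-1|\le c$.
\end{lemma}

\begin{proof}
Vary the data and integrate by parts. The coefficient of $d\lambda$ vanishes by \eqref{eq:bvp}, so
\[
d\cL=(X^--X^+)\cdot dx^-+(x^+-x^-)\cdot dX^++\lambda\Big(\int g'(t+\sigma)(s-\sigma)\,dt-1\Big)d\sigma .
\]
Since $E^\pm=0$ and $s-\sigma=O(\eps^2)$, this gives \eqref{eq:gen}. By \eqref{eq:sym} and uniqueness, $\cL$ has period $2\pi/(\kappa\nu)$ in $\sigma$ and is invariant under $(\sigma,\omega)\mapsto(\sigma-\pi/\nu,\omega+\pi)$. It is $O(\eps^2)$ for $|\im\sigma|\le0.3$. This proves \eqref{eq:fourier} and the symmetries.

Up to $O(\eps^4)$, $\cL$ is the integral of $V$ along the Kepler parabola with the given data. Averaging over $\sigma$ replaces $V$ by its mean over the phase of the primaries. In the Legendre expansion of that mean the cubic term vanishes, and the quadratic term is
\[
\frac{\eps^2I}{4r^3}\big(3\sin^2\iota\,\sin^2(\omega+f)-1\big),
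\]
where $f$ is the true anomaly. Integrating over $|f|<\pi$, with $dt=r^2df/G$ and $1/r=(1+\cos f)/G^2$, gives \eqref{eq:A0}.
\end{proof}

\section{Bounds on the first harmonic}\label{sec:harmonic}

This section proves the following estimate.

\begin{proposition}[The first harmonic]\label{prop:A1}
Fix $C_0>0$. For large $\Gamma$ and complex $G$ with $|G-1|\le C_0\eps^2$,
\begin{itemize}
\item[(a)] $|A_1|\le\varrho\,e^{C\Gamma}$ if $|\im\omega|\le c$;
\item[(b)] $|A_1|\asymp\Gamma^{-2}\varrho\,\exp\big(\kappa R\Gamma\re e^{-i\omega}\big)$ if $|\omega|\le c$.
\end{itemize}
\end{proposition}

As in Lin's method \cite{Lin}, we measure the splitting by a jump. It is the change of velocity that puts an incoming parabolic orbit on an outgoing one. Time is real throughout, while the orbit is complex.

\subsection{Coordinates near the singularity}

Take $\lambda=0$ and the incoming parabolic half orbit with
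\[
z^-=(s,\omega,0;\,0,G^-,\Theta^-),\qquad|G^--1|+|\Theta^--\Theta_0|\lesssim\eps^2 .
\]
In this section $s$ denotes the constant $s^-$. Put $\zeta=e^{-i\omega}$, and let $h=\im s$ range over $[0,h_*]$, where
\[
h_*=\tfrac13-2L\eps\quad\text{in case (a)},\qquad
h_*=\tfrac13-\eps R\re\zeta-D/\nu\quad\text{in case (b)}.
\]
We choose first $L>3R$ large, then $D$ large, then $\Gamma$ large. Until Section \ref{sec:proofA1}, the implied constants do not depend on $D$. In case (b) we may assume that $\re\zeta\ge\frac12$ and $|\zeta|\le2$.

We compare the orbit with the parabola $q_0(t+s)$ having elements $\omega$, $\Omega=0$, $G=1$, $\Theta=\Theta_0$. With its frame $P,Q$, define
\[
\xi=q\cdot(P-iQ),\qquad\eta=q\cdot(P+iQ),\qquad y=q\cdot(P\times Q).
\]
Let $(\xi_j,\eta_j,y_j)$ be the same coordinates of $p_j(\nu t)$. Then
\begin{equation}\label{eq:null}
r_j^2=(\xi-\eps\xi_j)(\eta-\eps\eta_j)+(y-\eps y_j)^2,\qquad
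\ddot\xi=-\sum_jm_j\frac{\xi-\eps\xi_j}{r_j^3},
\end{equation}
with analogous equations for $\eta$ and $y$. Moreover,
\begin{equation}\label{eq:energy}
\dot\xi\dot\eta+\dot y^2=2E+2/r .
\end{equation}
On the parabola $\xi_0=\frac12(1-i\chi)^2$, $\eta_0=\frac12(1+i\chi)^2$ and $y_0=0$. Put
\[
v=\tfrac13+i(t+s),\qquad\delta=|v|,
\]
and note that $\delta\gtrsim\eps$. Since $\ell-i/3=\frac16(\chi-i)^2(\chi+2i)$, for $|t|\le1$ we have $|\xi_0|\asymp|\dot\eta_0|\asymp1$, $|\eta_0|\asymp\delta$, and
\begin{equation}\label{eq:q0}
\xi_0=2+O(\delta^{1/2}),\quad\dot\xi_0=O(\delta^{-1/2}),\quad\eta_0=v+O(\delta^{3/2}),\quad\dot\eta_0=i+O(\delta^{1/2}).
\end{equation}

\paragraph{The outer zone $\delta\ge L\eps$.}
Let $\alpha=\xi-\xi_0$, $\beta=\eta-\eta_0$ and $\cR=|\alpha|+(|\beta|+|y|)/\delta$. The force is a holomorphic function of $(\alpha,\beta/\delta,y/\delta,\eps/\delta)$ on a fixed polydisc, where $|r_j|^2\asymp\delta$. Its $\xi$ component is $O(\delta^{-3/2})$, its other components are $O(\delta^{-1/2})$, and it has no term linear in $\eps$. Hence, while $\cR\le c$,
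\begin{equation}\label{eq:outer}
\delta|\ddot\alpha|+|\ddot\beta|+|\ddot y|\lesssim\delta^{-1/2}\big(\cR+\eps^2\delta^{-2}\big).
\end{equation}
If also $\delta|\dot\xi|+|\dot\eta|+|\dot y|\lesssim1$, then the identity $\dot E=-\dot q\cdot\nabla V$ gives
\begin{equation}\label{eq:Edot}
|\dot E|\lesssim\eps^2\delta^{-7/2}.
\end{equation}
The constant in \eqref{eq:outer} does not depend on $L$.

\paragraph{The inner zone $\delta\le L\eps$.}
This zone is met only in case (b). Write $h=\frac13-\eps R\re\zeta-d/\nu$ with $d\ge D$, and set
\[
t_1=-\re s+\eps R\im\zeta,\qquad T=\nu(t-t_1),\qquad\vartheta_j=\nu t+\varphi_j,\qquad\theta=\nu(\eta-v).
\]
Since $\eta_j=\zeta R_j(\cos\vartheta_j+i\Theta_0\sin\vartheta_j)$, we have $\nu(\eta-\eps\eta_j)=\Pi_j+\theta$, where
\[
\Pi_j=d+iT+f_j(\vartheta_j),\qquad f_j(\vartheta)=\Gamma\zeta(R-R_j\cos\vartheta)-\tfrac i2\zeta R_jH_0\sin\vartheta .
\]
Suppose that
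\begin{equation}\label{eq:boot}
|\xi-2|\le\tfrac12,\qquad|y|\le\eps,\qquad|\theta|\le D/4 .
\end{equation}
The first two inequalities imply
\begin{equation}\label{eq:rj}
\nu r_j^2=(\xi-\eps\xi_j)\big(\Pi_j+\theta+O(\Gamma^{-1})\big).
\end{equation}
The third gives $\re(\Pi_j+\theta)\ge\frac12\big(d+\Gamma(R-R_j\cos\vartheta_j)\big)$, and therefore
\[
\nu|r_j|^2\asymp|\Pi_j+\theta|\asymp\varpi_j:=d+|T|+\Gamma(R-R_j\cos\vartheta_j).
\]
Also $r_j^2\notin(-\infty,0]$. So $r_j$ remains the principal square root, which is the branch of the outer zone at both entry and exit.

We have $R-R_j\cos\vartheta\ge\frac R2(1-\cos\vartheta)$. The integral of $\varpi_j^{-3/2}$ over $[T,T+2\pi]$ is therefore $O(\Gamma^{-1/2}\langle T\rangle^{-1})$. Summing over $|T|\le\Gamma$, and using $\varpi_j\ge|T|$ elsewhere, gives
\begin{equation}\label{eq:varpi}
\int_\R\varpi_j^{-3/2}\,dT\lesssim\Gamma^{-1/2}\log\Gamma .
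\end{equation}
In the inner zone $|T|\lesssim\Gamma$. Thus, while \eqref{eq:boot} holds, the integrals over this zone satisfy
\begin{equation}\label{eq:inner}
\int|r_j|^{-1}dt\lesssim\Gamma^{-1},\qquad\int|r_j|^{-3}dt\lesssim\Gamma\log\Gamma .
\end{equation}

\subsection{The jump}

Let $b(h)=(\frac13-h)^{-1/2}$ if $\frac13-h\ge\eps^{3/4}$, and $b(h)=\Gamma\log\Gamma$ otherwise. Then
\begin{equation}\label{eq:b}
\int_0^{h_*}b(h)\,dh+\nu^{-1}\sup b\lesssim1 .
\end{equation}

\begin{lemma}[Existence of the jump]\label{lem:jump}
Let $|t_0+\re s|\le1/\nu$. The incoming orbit exists up to time $t_0$. For each complex $a$ with $|a|\le c$ there is $J=O(b(h))$ with the following property. If $(\xi,\dot\xi)$ is replaced at time $t_0$ by $(\xi+a,\dot\xi+J)$, the orbit continues to an outgoing parabolic half orbit. The number $J$ is a simple root of the holomorphic equation that expresses this.
\end{lemma}

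\begin{proof}
Each step is a continuity argument, in which the bounds obtained improve on those assumed.

\emph{Step 1: approach.} At $t=-1$ the position and velocity differ from those of $q_0$ by $O(\eps^2)$. Follow the orbit until time $t_0$, or until it enters the inner zone if that happens first. For $t'\le t$ in this interval, $\delta(t)+(t-t')\lesssim\delta(t')$. Let $Y=\eps^{-2}\delta^2\cR$. Integrating \eqref{eq:outer} twice gives
\[
Y(t)\le C+C\int_{-1}^t\delta(t')^{-1/2}\big(1+Y(t')\big)\,dt' .
\]
By Gronwall's inequality $Y\le C$, so $\cR\le CL^{-2}$ is small. Integrating \eqref{eq:outer} again,
\[
\delta|\alpha|+|\beta|+|y|\lesssim\eps^2\delta^{-1/2},\qquad
\delta|\dot\alpha|+|\dot\beta|+|\dot y|\lesssim\eps^2\delta^{-3/2}.
\]
In particular the orbit itself satisfies \eqref{eq:q0}, with $y=O(\delta^{3/2})$ and $\dot y=O(\delta^{1/2})$.

\emph{Step 2: passing the singularity.} Suppose that $\frac13-h<\eps^{3/4}$. Put $t_2=t_0+\eps^{3/4}$ and allow any $|J|\le\eps^{-2/3}$. From the end of Step 1 until $t_2$, assume $\cR\le c$ in the outer zone and \eqref{eq:boot} in the inner zone. By \eqref{eq:null},
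\[
|\ddot\eta|\lesssim\sum|r_j|^{-1},\qquad|\ddot\xi|+|\ddot y|/\delta\lesssim\sum|r_j|^{-3}.
\]
Integrate, using \eqref{eq:inner} in the inner zone and $|r_j|^2\asymp\delta$ outside it. This gives
\begin{equation}\label{eq:near}
\begin{gathered}
|\eta-v|+\delta|\dot\eta-i|\lesssim\delta^{3/2},\qquad|y|+\delta|\dot y|\lesssim\delta^{3/2}\log\Gamma,\\
\dot\xi=J\,\mathbf 1_{t>t_0}+O(\Gamma\log\Gamma).
\end{gathered}
\end{equation}
Hence $\xi=2+a\mathbf 1_{t>t_0}+o(1)$, and $|\theta|\le C$ in the inner zone. For small $|a|$ and large $D$, these bounds improve on \eqref{eq:boot}. In the outer zone they give $\cR\le|a|+o(1)$. So the orbit exists up to $t_2$. By \eqref{eq:energy},
\[
E_2:=E(t_2)=\tfrac i2J+O(\Gamma\log\Gamma).
\]
Since $\eps^{-2/3}=\Gamma^{4/3}$, Rouch\'e's theorem shows that each value $|E_2|<1$ is taken exactly once, and simply, at some $J=O(\Gamma\log\Gamma)$.

If $\frac13-h\ge\eps^{3/4}$, put $t_2=t_0$ and let $E_2$ be the energy just after the jump. Then \eqref{eq:energy} determines $J=O(\delta(t_0)^{-1/2})$ from $E_2$. In both cases we may use $E_2$ as the parameter in place of $J$.

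\emph{Step 3: escape.} On $[t_2,1]$ we have $\delta\gtrsim\eps^{3/4}$. Now let $Y(t)$ be the supremum of $\cR+|\dot\beta|+|\dot y|$ on $[t_2,t]$, so that $Y(t_2)\le|a|+o(1)$. Assume that $Y\le c$ and $|E|\le1$. Then \eqref{eq:energy} gives $|\dot\alpha|\lesssim|E|+\delta^{-1/2}Y$, and \eqref{eq:Edot} gives $E=E_2+O(\eps^{1/8})$. Together with \eqref{eq:outer} for $\beta$ and $y$, this yields
\[
Y(t)\lesssim|a|+|E_2|+o(1)+\int_{t_2}^t\delta^{-1/2}Y\,dt' .
\]
So $Y\lesssim|a|+|E_2|+o(1)$. For $a$ and $E_2$ in a small fixed disc, the orbit therefore reaches $t=1$ inside the domain of the graph \eqref{eq:Ws}. The equation of this graph becomes $E_2+o(1)=0$, with a holomorphic error term. It has exactly one root in the disc, which is simple and is $o(1)$.

When $\frac13-h\asymp\eps^{3/4}$, both choices of $t_2$ are possible. By uniqueness they give the same $J$.
\end{proof}

From now on $J(s,t_0)$ is the jump for $a=0$, and $J(s)=J(s,-\re s)$. The first function is holomorphic in $s$ and smooth in $t_0$. The second has period $2\pi/(\kappa\nu)$, by \eqref{eq:sym} and uniqueness. We regard it as a function of $Z=e^{-i\kappa\nu s}$ on the annulus $1\le|Z|\le Z_*:=e^{\kappa\nu h_*}$.

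\begin{lemma}[The jump is almost holomorphic]\label{lem:dbar}
We have $J=e^\psi F$, where $F$ is holomorphic in the annulus, $\psi$ and $F$ are continuous up to its boundary, and $|\psi|\le C$.
\end{lemma}

\begin{proof}
Since the root is simple, near the state after the jump the outgoing parabolic orbits form a graph $\dot\xi=\Psi(\xi,\eta,y,\dot\eta,\dot y,t)$. A Cauchy estimate in $a$ gives $|\partial_\xi\Psi|\lesssim b(h)$.

The accelerations do not depend on the velocities. Hence the derivative of $\Psi-\dot\xi$ along the flow is an affine function of $\dot\xi$, with slope $\partial_\xi\Psi$. It vanishes on the graph, which is invariant, so it equals $-\partial_\xi\Psi\cdot(\Psi-\dot\xi)$. Along the incoming orbit $\Psi-\dot\xi=J$. Thus $\partial_{t_0}J=-(\partial_\xi\Psi)J$, and so $\bar\partial J(s)=\frac12(\partial_\xi\Psi)J(s)$. Now apply Lemma \ref{lem:sim} and \eqref{eq:b}.
\end{proof}

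\subsection{The winding number}

\begin{lemma}[The jump on the outer circle]\label{lem:top}
In case (b), for large $D$, we have $|J|\asymp\Gamma e^{-\kappa D}$ on $|Z|=Z_*$, and $J$ has winding number one on this circle.
\end{lemma}

\begin{proof}
Here $d=D$. Let $\mathcal I=\{|t-t_1|\le\eps\log\Gamma\}$. This interval contains $t_0$ and the inner zone. At its left end $\dot\xi=O(\delta^{-1/2})=o(\Gamma)$, by Step 1. At its right end, integrating \eqref{eq:Edot} backward from $t_2$ gives $E=o(\Gamma)$, so $\dot\xi=o(\Gamma)$ by \eqref{eq:energy}. Therefore
\[
J=\sum_jm_j\int_{\mathcal I}\frac{\xi-\eps\xi_j}{r_j^3}\,dt+o(\Gamma).
\]
Put $\theta_1=\theta(t_1)$. It is a continuous periodic function of $s$, and $|\theta_1|\le C$ because $t_1$ is in the inner zone. By Step 1 and \eqref{eq:near}, on $\mathcal I$ we have
\[
|y|\le\eps,\qquad\xi=2+O(\Gamma^{-1}\log^2\Gamma),\qquad|\theta-\theta_1|\lesssim|T|\,\Gamma^{-1}\log\Gamma .
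\]
By \eqref{eq:rj}, the integrand is then $2^{-1/2}\nu^{3/2}(\Pi_j+\theta_1)^{-3/2}\big(1+O(\Gamma^{-1}\log^2\Gamma)\big)$. The error contributes $O(\log^3\Gamma)$, by \eqref{eq:varpi}. Extending the integral of the main term to $\R$ adds $O(\nu^{1/2}(\Gamma\log\Gamma)^{-1/2})$. Hence
\begin{equation}\label{eq:model}
J=\sqrt{\nu/2}\,\sum_jm_j\int_\R\big(D+\theta_1+iT+f_j(T+\nu t_1+\varphi_j)\big)^{-3/2}dT+o(\Gamma).
\end{equation}

For $\re u>0$, the integral $\int_\R e^{ikT}(u+iT)^{-3/2}dT$ equals $4\sqrt{\pi k}\,e^{-ku}$ if $k>0$, and vanishes if $k\le0$. Expand the integrand of \eqref{eq:model} as a Fourier series in the argument of $f_j$. For fixed $\Gamma$ the coefficients are $O(\langle k\rangle^{-2}\langle T\rangle^{-3/2})$, so we may integrate term by term. The main term of \eqref{eq:model} becomes
\[
\sqrt{8\pi\nu}\,\sum_{k\ge1}\sqrt k\,e^{k(i\nu t_1-D-\theta_1)}\sum_jm_je^{ik\varphi_j}I_{jk},\qquad
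I_{jk}=\frac1{2\pi}\int_{-\pi}^\pi e^{-ik\vartheta-kf_j(\vartheta)}d\vartheta .
\]
The number $I_{jk}$ depends on $j$ only through $R_j$, so only multiples $k$ of $\kappa$ contribute. We have $|I_{jk}|\lesssim\Gamma^{-1/2}e^{Ck}$. If $R_j<R$, then $I_{j\kappa}=O(e^{-c\Gamma})$. If $R_j=R$, Laplace's method gives $I_{j\kappa}=(2\pi\kappa\Gamma R\zeta)^{-1/2}(1+o(1))$. Altogether,
\[
J=\frac{2\Gamma}{\sqrt{R\zeta}}\,e^{\kappa(i\nu t_1-D-\theta_1)}\big(\mu+O(e^{-D})+o(1)\big).
\]
Since $\mu\ne0$ and $e^{i\kappa\nu t_1}$ is a constant multiple of $Z$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:A1}}\label{sec:proofA1}

The number $D$ is now fixed. We first compare $J$ with $\cL$. Take a passage with $0\le\im s^-\le\frac15$, whose incoming data $z^-$ are as above. Keep $\sigma$ and $z^-$, but replace its unfolding parameter $\lambda$ by any $\lambda'$ with $|\lambda'|\le\eps$. Let $\hat J(\lambda')$ be the small jump of $\dot\xi$, at time $-\re s^-$, that puts the incoming half orbit on the hypersurface \eqref{eq:Ws}. By \eqref{eq:half} and \eqref{eq:energy}, it solves $\frac12\dot\eta\hat J=\lambda'+O(\eps^2)$ with $\dot\eta=\dot\eta_0+O(\eps)$. Hence $\hat J=2\lambda'/\dot\eta_0+O(\eps^2)$, and $d\hat J/d\lambda'=2/\dot\eta_0+O(\eps)$ for $|\lambda'|\le\eps/2$. Now $\hat J(\lambda)=0$ and $\hat J(0)=J(s^-)$. So \eqref{eq:gen} gives
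\begin{equation}\label{eq:compare}
|J(s^-)|\asymp|\lambda|\asymp|\partial_\sigma\cL| .
\end{equation}

The map $(\sigma,G,\Theta)\mapsto(s^-,G^-,\Theta^-)$ is within $O(\eps^2)$ of the identity, so it is invertible. Since $\nu\eps^2\to0$, it changes $|Z|$ by a factor $1+o(1)$. Thus \eqref{eq:compare} and \eqref{eq:fourier} imply that $|F|\le\varrho^{0.85}$ on $|Z|=1$. On $|Z|=Z_*$ we have $|F|\lesssim\Gamma\log\Gamma$, and $Z_*=\varrho^{-1+o(1)}$. Estimate the Laurent coefficients $F_k$ on the inner circle for $k\le0$, and on the outer circle for $k\ge1$. We get
\begin{equation}\label{eq:F}
F=F_1Z+O(\varrho^{0.85})\qquad\text{for }|Z|\asymp\varrho^{-0.3}.
\end{equation}
In case (a) we also get $|F_1|\le\varrho e^{C\Gamma}$.

In case (b), Lemma \ref{lem:top} gives $|F_1|\lesssim\Gamma/Z_*$. It also shows that $F/Z$ has winding number zero on the outer circle. By the argument principle, its winding number on smaller circles is at most zero. By Jensen's formula, the mean of $\log|F/Z|$ over a circle is then a nonincreasing function of the radius. So $|F/Z|\gtrsim\Gamma/Z_*$ somewhere on $|Z|=\varrho^{-0.3}$, and \eqref{eq:F} yields
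\[
|F_1|\asymp\Gamma/Z_*\asymp\Gamma\varrho\,e^{\kappa R\Gamma\re\zeta}.
\]
These bounds are uniform in $G^-$ and $\Theta^-$.

Finally, take the passage with data $(\sigma,\omega,G,\Theta_0)$ and $\sigma=i/10$, so that $|Z|=\varrho^{-0.3}$. By \eqref{eq:fourier}, $\partial_\sigma\cL=-i\kappa\nu A_1Z+O(\varrho^{1.1})$. With \eqref{eq:compare} and \eqref{eq:F}, this gives
\[
\nu|A_1|\lesssim|F_1|+\varrho^{1.15},\qquad|F_1|\lesssim\nu|A_1|+\varrho^{1.15}.
\]
Both parts of the proposition follow. \qed

\section{A hyperbolic chain of parabolic passages}\label{sec:chain}

Let $\sigma(w)$ be a nondegenerate critical point of $\cL(\cdot,w)$, with critical value $S(w)$. By \eqref{eq:gen} the passage has $\lambda=0$. Its incoming and outgoing elements are related by the area preserving \emph{scattering map}
\[
(\omega,\,G+\partial_\omega S)\longmapsto(\omega+\partial_GS,\,G).
\]
For each large even integer $N$, choose $\Gamma$ so that $N\eps^2\mathcal A'(1)=-2\pi$. This is possible because $\mathcal A'(1)\to-3\pi I/4$, and it gives $N\asymp\Gamma^4$.

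\begin{proposition}[A hyperbolic chain]\label{prop:chain}
For large even $N$ there are real points $(\sigma_k,\omega_k,G_k)$, $k\in\Z$, with $|\sigma_k|\le\pi/\nu$, $G_k=1+O(\eps^2)$ and $(\sigma_{k+N},\omega_{k+N},G_{k+N})=(\sigma_k,\omega_k-2\pi,G_k)$, at which
\[
\partial_\sigma\cL=0,\qquad\partial_\sigma^2\cL\ne0,\qquad\omega_{k+1}=\omega_k+\partial_G\cL,\qquad G_{k-1}=G_k+\partial_\omega\cL .
\]
The product $\mathcal D$ of the derivatives of the $N$ successive scattering maps has trace greater than $2$.
\end{proposition}

For functions $S_k$ indexed by $\Z/N\Z$, such chains are the critical points of
\[
\mathcal W=\sum_{k=0}^{N-1}\big[G_k(\omega_k-\omega_{k+1})+S_k(\omega_k,G_k)\big],\qquad\omega_N=\omega_0-2\pi .
\]
Write $\omega_k=\phi-2\pi k/N+x_k$ with $\sum x_k=0$, and $G_k=1+y_k$. The critical points at fixed $\phi$ solve
\begin{equation}\label{eq:LS}
\omega_{k+1}-\omega_k=\partial_GS_k,\qquad G_k-G_{k-1}+\partial_\omega S_k=\tau,
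\end{equation}
with a Lagrange multiplier $\tau$. The critical value $\mathcal P(\phi)$ satisfies $\mathcal P'=N\tau$.

\subsection{The averaged chain}

First take every $S_k$ equal to $A_0$. By \eqref{eq:A0}, equations \eqref{eq:LS} read
\[
x_{k+1}-x_k-\eps^2\mathcal A''(1)y_k=O(\eps^4+\eps^2|y_k|^2),\qquad y_k-y_{k-1}-\tau=O(\eps^4).
\]
The linear operator on the left has an inverse of norm $O(N)$ in the supremum norm. Indeed, the second equation determines $\tau$, and determines $y$ up to a constant. The sum of the first equations determines that constant, since $\eps^2\mathcal A''(1)\asymp1/N$. Then $x$ is found by summation.

The resulting fixed point map sends the ball of radius $\eps$ into a ball of radius $O(\eps^2)$. By Lemma \ref{lem:fix} there is a unique solution, holomorphic for $|\im\phi|<c$. Shifting the index and using uniqueness, we find
\[
(\omega_k,G_k)=W(\phi-2\pi k/N),\qquad W(\phi)=(\phi,1)+O(\eps^2),\qquad\tau(\phi+2\pi/N)=\tau(\phi).
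\]
Likewise $W(\phi+\pi)=W(\phi)+(\pi,0)$. The critical value $\mathcal P_0$ is periodic, so $\tau$ has mean zero. A bounded holomorphic function with mean zero and period $2\pi/N$ is exponentially small on a narrower strip. Hence
\begin{equation}\label{eq:flat}
\mathcal P_0'=O(e^{-cN})=O(\varrho^2).
\end{equation}

\subsection{Avoiding the zeros of the first harmonic}

Take $C_0$ so large that Proposition \ref{prop:A1} applies within distance $\eps^2$ of the curve $W$. Let $B=2\sqrt{A_1A_{-1}}$, with the branch that is positive at real points where $A_1\ne0$. Put $\mathsf B=B\circ W$, so that $\mathsf B(\phi+\pi)=\mathsf B(\phi)$. By Proposition \ref{prop:A1}(b), for $|\phi|<c$,
\[
\mathsf B(\phi)=\Gamma^{-2}\varrho\,\exp\big(\kappa R\Gamma\cos\phi+\psi(\phi)\big).
\]
Here $\psi$ is holomorphic, is real on the real axis, and has bounded real part. So $\psi$ and its derivatives are bounded on a smaller disc.

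It follows that $\mathsf B$ has a real critical point $\phi_0=O(1/\Gamma)$, and that $-\mathsf B''(\phi)\asymp\Gamma\mathsf B(\phi_0)$ for real $|\phi-\phi_0|\le1/\Gamma$. Fix a small $\alpha_0>0$ and let $\alpha\in[\alpha_0,2\alpha_0]$. For the same $\phi$, both $\mathsf B'(\phi-\alpha)$ and $\mathsf B''(\phi-\alpha)$ lie between $e^{-C\Gamma}\mathsf B(\phi_0)$ and $e^{-c\Gamma}\mathsf B(\phi_0)$. Therefore
\[
\mathcal M_\alpha(\phi)=\mathsf B(\phi)+\mathsf B(\phi-\alpha)
\]
has a critical point $\phi(\alpha)=\phi_0+O(e^{-c\Gamma})$, with
\begin{equation}\label{eq:M}
-\mathcal M_\alpha''=\varrho^{1+o(1)}\ \text{ for }|\phi-\phi_0|\le1/\Gamma,\qquad
\phi'(\alpha)=\frac{\mathsf B''(\phi(\alpha)-\alpha)}{\mathcal M_\alpha''(\phi(\alpha))}\le-e^{-C\Gamma}.
\end{equation}
Restrict $\alpha$ to multiples of $2\pi/N$. This gives at least $c\Gamma^4$ points $\phi(\alpha)$, at mutual distances at least $e^{-C\Gamma}$, in an interval much shorter than $1/N$.

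Apply Lemma \ref{lem:cartan} to $A_1\circ W$ divided by $\varrho e^{C\Gamma}$. By Proposition \ref{prop:A1} we may take $\Lambda=O(\Gamma)$. The set $\mathcal B+(2\pi/N)\Z$ then has only $O(\Gamma)$ points in an interval of length $2\pi/N$. So for some $\alpha=2\pi l/N$, the point $\phi_*=\phi(\alpha)$ is at distance at least $e^{-C\Gamma}$ from this set. At the points $w_k=W(\phi_*-2\pi k/N)$ we obtain
\[
\varrho\,e^{-C\Gamma^2}\le|A_1(w_k)|\le\varrho\,e^{C\Gamma}\qquad\text{for all }k .
\]
Both bounds are $\varrho^{1+o(1)}$. By Cauchy's estimate, $A_{\pm1}=A_{\pm1}(w_k)(1+o(1))$ on the complex ball of radius $\varrho^{0.01}$ about $w_k$. On this ball, for $|\im\sigma|\le1/\nu$, \eqref{eq:fourier} takes the form
\[
\cL=A_0+B\cos\kappa\nu\big(\sigma-\hat\sigma(w)\big)+O(\varrho^{1.8}),\qquad\nu\im\hat\sigma=o(1).
\]
So $\cL(\cdot,w)$ has two nondegenerate critical points per period. They are holomorphic in $w$ and real for real $w$, and their critical values are
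\begin{equation}\label{eq:Spm}
S^\pm=A_0\pm B+O(\varrho^{1.8}).
\end{equation}

\subsection{Proof of Proposition \ref{prop:chain}}

Let $\varsigma_k=+1$ for $0\le k\le N/2$ and for $k=N/2+l$, and let $\varsigma_k=-1$ for the other $k<N$. Since $\mathsf B$ has period $\pi$, all but four terms cancel in the sum
\[
\sum_{k=0}^{N-1}\varsigma_k\mathsf B(\phi-2\pi k/N)=2\mathcal M_\alpha(\phi).
\]
Consider the two choices $S_k=S^{\varsigma_k}$ and $S_k=S^{-\varsigma_k}$, and let $|\phi-\phi_*|\le\varrho^{0.02}$. By \eqref{eq:Spm}, $S_k-A_0$ has $C^2$ norm $O(\varrho^{0.97})$ on the ball of radius $\frac12\varrho^{0.01}$ about $w_k$. So the fixed point map for \eqref{eq:LS} is still a contraction near the averaged solution, and its fixed point moves by $O(\varrho^{0.96})$. As the averaged solution is critical at fixed $\phi$, the new critical values are
\[
\mathcal P_\pm=\mathcal P_0\pm2\mathcal M_\alpha+O(\varrho^{1.75}).
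\]
By \eqref{eq:flat} and Cauchy's estimate, the first two derivatives of $\mathcal P_\pm\mp2\mathcal M_\alpha$ are $O(\varrho^{1.7})$ on the disc of half the radius. By \eqref{eq:M}, each of $\mathcal P_\pm$ therefore has a real nondegenerate critical point near $\phi_*$, with $\mathcal P_+''<0$ and $\mathcal P_-''>0$ respectively. Each is a critical point of $\mathcal W$, and so gives a chain.

To find the trace we use Hill's determinant formula, as in \cite{MacMei}. Let $u_k$ be the variation of $(\omega_k,G_{k-1})$, and let $\mathcal D_k$ be the derivative of the $k$th scattering map. The linearization of $(\partial_{G_k}\mathcal W,\partial_{\omega_k}\mathcal W)$ is
\[
\begin{pmatrix}-1&\partial_G^2S_k\\0&1+\partial_\omega\partial_GS_k\end{pmatrix}\big(u_{k+1}-\mathcal D_ku_k\big).
\]
Hence the Hessian determinant of $\mathcal W$ is $\det(\mathrm{Id}-\mathcal D)=2-\operatorname{tr}\mathcal D$ times a nonzero factor whose sign depends only on $N$.

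By the Schur complement formula, the Hessian determinant also has the sign of $\mathcal P_\pm''$ times the determinant of the Hessian at fixed $\phi$. For both chains, this last Hessian is within $O(\varrho^{0.9})$ of that of the averaged problem at $\phi_*$, whose inverse has norm $O(N)$. So its determinant has the same sign for both. Thus $2-\operatorname{tr}\mathcal D$ has opposite signs for the two chains, and it is negative for one of them. \qed

\section{Applications to the spatial CRFBP}\label{sec:results}

We now replace the parabolas of the chain by long ellipses. The following theorem is stated in the original units.

\begin{theorem}[Symbolic dynamics for admissible primaries]\label{thm:general}
Let the primaries be admissible and let $H_0\in\R$. There are arbitrarily large $\Gamma$, and for each of them an integer $M_*$, with the following property. To each sequence $\mathbf M=(M_k)_{k\in\Z}$ of integers $M_k\ge M_*$ there corresponds an orbit $q_{\mathbf M}$ in $\{H=H_0\}$, defined for all time, such that:
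\begin{enumerate}
\item At all times $|q|\ge\Gamma^2/3$, and the osculating inclination is $\pi/2+O(1/\Gamma)$.
\item The orbit alternates between visits to $\{|q|<\Gamma^2\}$ and excursions. The $k$th excursion reaches a distance comparable to $M_k^{2/3}$.
\item If $M_k=M$ for all $k$, the orbit is a hyperbolic periodic orbit $\gamma_M$, with two stable and two unstable multipliers.
\item If $M_k=M$ for all but finitely many $k$, the orbit lies in $W^u(\gamma_M)\cap W^s(\gamma_M)$, and these manifolds are transverse along it.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $N$, $\Gamma$ and the chain of Proposition \ref{prop:chain}. We work in scaled units, and $o(1)$ now refers to $M_*\to\infty$.

\emph{Sections.} Let $\Sigma_M$ consist of the states in $\{H=H_0\}$, near the apocenter of an ellipse of period close to $4\pi M/\nu$, whose ascending node is on the positive first axis of the rotating frame. In that frame the node turns with speed $-\nu+o(1)$, so $\Sigma_M$ is transverse to the flow. We use the coordinates $\mathbf x=(s,e,\omega,G)$. Here $e=\cT(E)-4\pi M/\nu$, and $s-2\pi M/\nu$ is the time $\ell$ measured from the next pericenter. The element $\Theta$ is determined by \eqref{eq:jacobi}.

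\emph{Passages between sections.} Let $M,M'\ge M_*$, and let $\mathbf v=(\sigma,\omega,G,e,e')$ be complex, with $|e|,|e'|\le1$. Take the passage with $t_-=-2\pi M/\nu$, $t_+=2\pi M'/\nu$ and $\cT(E^-)=4\pi M/\nu+e$. At the times $t_\pm$ the rotating and inertial frames coincide.

Prolong the passage to the nearby time $t_+'$, possibly complex, at which $\nu(t_+'-t_+)=\Omega(t_+')$. By Lemma \ref{lem:V} this changes the elements by $o(1)$. It changes $\cT(E)$ by at most a constant times $(M')^{5/3-3}$, which is also $o(1)$. Choose $E^+$ and $\Theta^+$ so that $\cT(E)=4\pi M'/\nu+e'$ and $H=H_0$ at time $t_+'$. These conditions read
\[
\cT(E^+)-4\pi M'/\nu=e'+o(1),\qquad\Theta^+=\Theta_0+o(1),
\]
so Lemma \ref{lem:fix} solves them. We obtain holomorphic functions $\lambda(\mathbf v)$ and
\[
\mathbf x^{\rm in}(\mathbf v)=(s^-,e,\omega,G^-),\qquad
\mathbf x^{\rm out}(\mathbf v)=(s^++\Omega^+/\nu-e',\,e',\,\omega^+,\,G)+o(1).
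\]
By Lemma \ref{lem:half} and uniqueness, $\lambda,s^\pm,G^-,\omega^+,\Omega^+$ converge to their parabolic values as $M,M'\to\infty$. Those values do not depend on $e$ or $e'$. The convergence is uniform on a fixed complex neighborhood, so it holds for the derivatives too.

\emph{Gluing.} Given $\mathbf M$, use $(M,M')=(M_k,M_{k+1})$ for the $k$th passage, and consider
\begin{equation}\label{eq:glue}
\lambda(\mathbf v_k)=0,\qquad\mathbf x^{\rm out}(\mathbf v_k)=\mathbf x^{\rm in}(\mathbf v_{k+1}),\qquad k\in\Z .
\end{equation}
The chain solves the limiting system, with $e_k'=e_{k+1}=s_k^++\Omega_k^+/\nu-s_{k+1}^-$.

The linearization of the limiting system is invertible on $\ell^\infty(\Z)$. Indeed, $\partial_\sigma\lambda\ne0$ lets us eliminate the $\sigma_k$. The equations for $\omega$ and $G$ then become $u_{k+1}-\mathcal D_ku_k=f_k$. Since $\mathcal D$ is hyperbolic, this has a unique bounded solution for each bounded $f$. The last two equations determine $e_k'$ and $e_{k+1}$.

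For large $M_*$, the contraction principle therefore gives a unique solution of \eqref{eq:glue} in a small closed ball about the chain, and the ball does not depend on $\mathbf M$. This solution is real, and the linearization of \eqref{eq:glue} there is invertible. Since $\lambda=0$, each passage conserves $H$ and runs from $\Sigma_{M_k}$ to $\Sigma_{M_{k+1}}$. The passages join to form an orbit. Along it $G=1+O(\eps^2)$ and $\Theta=O(1/\Gamma)$. With \eqref{eq:kepler}, this gives (1) and (2).

\emph{Hyperbolicity and transversality.} For a constant sequence, uniqueness shows that the solution is invariant under the shift by $N$, with $\omega$ taken modulo $2\pi$. So it is a periodic orbit $\gamma_M$. For a sequence as in (4), consider the shifts of the solution by multiples of $N$ tending to $\pm\infty$. Every termwise limit point of these shifts solves the constant system in the same ball. By uniqueness the orbit converges to $\gamma_M$ in both time directions.

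We finish with the usual link between invertibility and hyperbolicity, as in \cite{AMB}. An orbit segment from $\Sigma_{M_k}$ to $\Sigma_{M_{k+1}}$ close to the $k$th passage is itself a passage with $\lambda=0$. Its parameter $\mathbf v$ depends smoothly on the initial point, with $\sigma$ determined by \eqref{eq:bvp}. Along the orbits in (3) and (4), the derivatives of these parameters are bounded uniformly in $k$. A bounded orbit of the linearized section maps thus gives a bounded solution of the linearization of \eqref{eq:glue}, and must vanish.

For $\gamma_M$, this excludes multipliers of modulus one for the four dimensional return map. That map is symplectic, so it has two stable and two unstable multipliers. For an orbit as in (4), it shows that the tangent planes to $W^u$ and $W^s$ in the section meet only in zero. Hence they span the tangent space of the section.
\end{proof}

Our main result follows.

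\begin{theorem}[Transverse spatial homoclinics for all masses and all energies]\label{thm:main}
Let $m_1,m_2,m_3>0$ with $m_1+m_2+m_3=1$, and let $H_0\in\R$. The level $\{H=H_0\}$ of the spatial CRFBP contains infinitely many out of plane hyperbolic periodic orbits, each with two stable and two unstable multipliers. Each of them has infinitely many distinct homoclinic orbits which are transverse in the level.

In particular, every level contains a Smale horseshoe disjoint from the planar subsystem, and so a compact invariant set of positive topological entropy. Every level also contains nonplanar orbits with $\limsup|q|=\infty$ and $\liminf|q|<\infty$ in both time directions. All these orbits can be chosen to stay beyond any given distance from the primaries, with inclination as close to $\pi/2$ as desired.
\end{theorem}

\begin{proof}
We check admissibility. For a triangle of side one, $R_1^2=m_2^2+m_2m_3+m_3^2$, and cyclically. Hence $R_j^2-R_k^2=m_k-m_j$, so the outermost primaries are the lightest ones.

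If there is one lightest primary, take $\kappa=1$; then $\mu$ has a single term. If there are exactly two, take $\kappa=1$ again. Now $\mu=0$ would put the center of mass at the midpoint of a side, which is impossible because the third mass is positive. If the masses are equal, take $\kappa=3$; then $\mu=e^{3i\varphi_1}$.

So Theorem \ref{thm:general} applies. By (2), infinitely many of the orbits $\gamma_M$ are distinct. Fix $M$, take $M_k=M$ for $k\ne0$, and let $M_0\to\infty$. By (2) and (4), this gives infinitely many distinct transverse homoclinic orbits to $\gamma_M$.

Smale's theorem \cite{Smale} states that any neighborhood of the union of a hyperbolic periodic orbit and a transverse homoclinic orbit contains a compact hyperbolic set, on which an iterate of the return map is conjugate to a full shift. By (1), this set can be taken disjoint from the planar subsystem. Sequences $\mathbf M$ that are unbounded in both directions give the oscillatory orbits. The last assertion follows from (1) by taking $\Gamma$ large.
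\end{proof}

\begin{remark}[Other primaries]
The conclusions of Theorem \ref{thm:main} hold for all admissible primaries. These include any configuration with a unique outermost body, and any regular polygon of equal masses with or without a central mass.

They also include any two or three collinear primaries. For these, $\kappa=1$ works unless the two end bodies have equal masses and equal radii. In that case a third body must be at the center of mass, and $\kappa=2$ works. So the result covers the spatial circular restricted three body problem and the restricted four body problem with Euler's collinear primaries, for all positive masses and all Jacobi constants. We make no claim about configurations of four or more primaries that are not admissible.
\end{remark}

\appendix

\section{Proofs of the lemmas from complex analysis}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:sim}]
The kernel $p^{-1}\cot(\pi s/p)$ is a fundamental solution of $\bar\partial$ on the cylinder $\mathbb C/p\Z$. Extend $\mathfrak b$ by zero, and let $\psi$ be its convolution with this kernel. Then $\psi$ is continuous, lies in $W^{1,2}_{\rm loc}$, and satisfies $\bar\partial\psi=\mathfrak b$.

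On $|\re s|\le p/2$, the kernel is $O(1/|s|)$ for $|s|\le p$ and $O(1/p)$ otherwise. These two regions contribute $O(p\sup b)$ and $O(\int b)$ to $\psi$. Finally $\bar\partial(e^{-\psi}f)=0$ in the sense of distributions, so $e^{-\psi}f$ is holomorphic by Weyl's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cartan}]
Map the strip conformally onto the unit disc, fixing $0$. The segment $[-\pi,\pi]$ goes into a disc $|z|\le\rho<1$. Fix $\rho'\in(\rho,1)$. By Jensen's formula, $f$ has at most $C\Lambda$ zeros in $|z|<\rho'$. Let $\mathcal B$ consist of their real parts in the original variable.

Divide $f$ by the Blaschke product of these zeros for the disc $|z|<\rho'$. The quotient has no zeros there, has modulus at most one, and has modulus at least $e^{-\Lambda}$ at $0$. By Harnack's inequality its modulus is at least $e^{-C\Lambda}$ on $|z|\le\rho$. At a point of $[-\pi,\pi]$ whose distance from $\mathcal B$ is at least $d$, each Blaschke factor has modulus at least $d/C$. Since $d\le\frac12$, the constants can be absorbed in the exponent.
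\end{proof}

\end{document}
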